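\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hol}{\mathcal H}
\newcommand{\D}{\overline{\mathbb D}}

\begin{document}

\title{Boundedness and factorization of\\ weakly continuous entire mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an entire mapping between complex Banach spaces which is
weakly continuous on bounded sets is automatically weakly {\it uniformly\/}
continuous on them. This settles a problem posed in 1983 by Aron, Herv\'es
and Valdivia. The result comes from a local one: if a holomorphic mapping is
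weakly continuous on the ball of radius $\rho$, then it is bounded on every
concentric ball of radius less than $\rho/3$. An example on $\ell_1$ shows
that the constant $3$ is optimal. As an application, we remove the
uniformity hypothesis from the factorization theorem of Gonz\'alez and
Guti\'errez: an entire mapping factors as $g\circ S$, with $S$ a compact
operator and $g$ entire, exactly when it is weakly continuous on bounded
sets. Weak sequential continuity is enough if, and only if, the domain
contains no copy of $\ell_1$.
\end{abstract}

The purpose of this paper is to show that, for entire mappings between
complex Banach spaces, weak continuity on bounded sets is all that is needed
to factor through a compact operator. Gonz\'alez and Guti\'errez \cite{GG}
obtained such a factorization for the mappings which are weakly uniformly
continuous on bounded sets, and they ended their paper by recalling that it
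was not known whether uniformity is a real restriction. The question is due
to Aron, Herv\'es and Valdivia \cite{AHV}, who answered it for polynomials.
For entire mappings it amounts to asking whether weak continuity on bounded
sets forces boundedness on bounded sets. It is often called the
$\ell_1$-problem, because it was reduced in \cite{AHV} to the case of
$\ell_1$. Positive answers were given by Dineen \cite{Di} for $c_0$, and by
Carri\'on for spaces with separable dual \cite{C1} and for spaces with
property $(u)$ containing no copy of $\ell_1$ \cite{C2}. Related work may be
found in \cite{AH,C3}. As far as we know, the problem has remained open for
$\ell_1$, and also for general spaces not containing $\ell_1$.

There are three sections. The first contains the basic result
(Theorem~\ref{third}): a function which satisfies the maximum principle and
is locally bounded for the weak topology on a ball of radius $\rho$ is
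bounded on the concentric balls of radius less than $\rho/3$. The points near
which the function is unbounded form a weak-star compact subset of the
bidual, disjoint from the space. We construct analytic discs whose boundaries
avoid this set, and then apply the maximum principle. The positive solution
of the problem, for all Banach spaces, follows (Corollary~\ref{entire}). It
holds as well for coarser topologies, and on sequentially complete locally
convex spaces.

In Section~\ref{example} we show that the loss in the radius cannot be
reduced. We exhibit an entire function on $\ell_1$ which is weakly continuous
on every ball about the origin of radius less than $1$, and is unbounded on
the closed ball of radius $1/3$. In particular, the analogue of the problem
for the open unit ball has a negative answer.

Section~\ref{factor} gives the factorization theorem
(Theorem~\ref{main}) and its sequential counterpart. There we also prove that
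the entire mappings which are bounded on weakly compact sets are all bounded
on bounded sets if and only if the domain contains no copy of $\ell_1$. This
includes the results of \cite{Di,C1,C2} mentioned above.

We shall need the following two known results. The numbers refer to the
arXiv version of \cite{GG}.

\medskip
\noindent{\bf (P)} (\cite[Theorem~2.9]{AHV} for the weak topology;
\cite[Corollary~8]{GG} in general.) {\it Let $X$, $Y$ be Banach spaces, and
$\tau$ a vector topology on $X$ which is not finer than the weak topology, in
the sense that every $\tau$-open set is weakly open. If a homogeneous
polynomial $P:X\to Y$ is $\tau$-continuous on bounded sets, then it is
uniformly $\tau$-continuous on bounded sets.}

\medskip
\noindent{\bf (F)} (\cite[Theorem~16]{GG}.) {\it If an entire mapping
$f:X\to Y$ between complex Banach spaces is weakly uniformly continuous on
bounded sets, then $f=g\circ S$, where $S$ is a compact operator from $X$ into
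some Banach space $Z$, and $g:Z\to Y$ is entire and weakly uniformly
continuous on bounded sets.}

\medskip
Unless otherwise stated, $X$, $Y$, $Z$ are complex Banach spaces. We write
$B_X$ for the closed unit ball of $X$, regard $X$ as a subspace of $X^{**}$,
and denote by $\D$ the closed unit disc of $\mathbb C$. The space of entire
mappings from $X$ into $Y$ is $\Hol(X;Y)$. Its subspaces $\Hol_{wb}(X;Y)$ and
$\Hol_{wbu}(X;Y)$ consist of the mappings whose restrictions to bounded sets
are, respectively, weakly continuous and weakly uniformly continuous. The
range space always carries its norm topology, and ``coarser'' allows
equality. Since bounded sets are weakly precompact, a mapping which is weakly
uniformly continuous on a ball is bounded on it. The elementary facts on
holomorphic mappings that we use are in \cite{Mu}.

\section{Weakly locally bounded functions}

This section contains the boundedness theorem, and the equivalence of weak
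continuity and weak uniform continuity which follows from it.

\begin{definition}
Let $\rho>0$ and $u:\rho B_X\to[0,\infty)$.

(a) We say that $u$ is {\it weakly locally bounded on $\rho B_X$\/} if every
$x\in\rho B_X$ has a weak neighbourhood $W$ such that $u$ is bounded on
$W\cap\rho B_X$. A mapping $f$ with values in $Y$ is said to have this
property when $\|f(\cdot)\|$ has it.

(b) We say that $u$ {\it satisfies the maximum principle\/} if
$$
u(\Delta(0))\leq\sup_{|\zeta|=1}u(\Delta(\zeta))
$$
for every holomorphic mapping $\Delta$, from a neighbourhood of $\D$ into a
finite dimensional subspace of $X$, such that $\Delta(\D)\subseteq\rho B_X$.
\end{definition}

A mapping which is weakly continuous on $\rho B_X$ is weakly locally bounded
there. If $f$ is holomorphic on an open set containing $\rho B_X$, then
$\|f(\cdot)\|$ satisfies the maximum principle. So does the positive part of
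a plurisubharmonic function on such a set.

The next lemma is the key step. It shows how a closed curve in the line
spanned by a point of $X^{**}$ may be pushed off a weak-star closed set, by
adding to it a curve in $X$ of a special form.

\begin{lemma}\label{curve}
Let $K$ be a weak-star closed subset of $X^{**}$ with $K\cap X=\emptyset$.
Let $r>0$, $z\in rB_{X^{**}}$, and let $\gamma:\mathbb R\to\mathbb C$ be a
$2\pi$-periodic function of class $C^2$ with $\gamma(0)=0$. Then there are
numbers $0=t_0<t_1<\cdots<t_N=2\pi$ and vectors $x_1,\ldots,x_N\in rB_X$ such
that
$$
\gamma(\theta)z+\sum_{j=1}^N
\bigl[\gamma(\theta-t_{j-1})-\gamma(\theta-t_j)\bigr]x_j\notin K
\qquad(0\leq\theta\leq2\pi).
$$
\end{lemma}

\begin{proof}
We may suppose $K\neq\emptyset$. Let $d(w)$ be the distance in norm from
$w\in X^{**}$ to $K$. The function $d$ is norm continuous and, as $K$ is norm
closed, $d(w)>0$ for all $w\in X$. Put
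$$
M:=r\bigl(1+\|\gamma'\|_\infty+2\pi\|\gamma''\|_\infty\bigr).
$$
Given $n\geq0$, numbers $0=t_0<\cdots<t_n\leq2\pi$ and vectors
$x_1,\ldots,x_n\in rB_X$, we write, for $\theta\in\mathbb R$,
\begin{align*}
c_j(\theta)&:=\gamma(\theta-t_{j-1})-\gamma(\theta-t_j),\\
F_n(\theta)&:=\gamma(\theta-t_n)z+\sum_{j=1}^nc_j(\theta)x_j,
\qquad w_n:=F_n(t_n).
\end{align*}
Since $\gamma(0)=0$, the point $w_n$ belongs to $X$. From the inequalities
$$
|c_j(\theta)|\leq\|\gamma'\|_\infty(t_j-t_{j-1}),\qquad
|c_j'(\theta)|\leq\|\gamma''\|_\infty(t_j-t_{j-1})
$$
we see that $F_n:\mathbb R\to X^{**}$ is Lipschitz with constant $M$. If we
add one more number $t_{n+1}\in(t_n,2\pi]$ and one more vector
$x_{n+1}\in rB_X$, then
\begin{equation}\label{step}
F_{n+1}(\theta)=F_n(\theta)+c_{n+1}(\theta)(x_{n+1}-z).
\end{equation}
The last term has norm at most $2M(t_{n+1}-t_n)$. Hence
\begin{equation}\label{near}
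\|F_{n+1}(\theta)-w_n\|\leq3M(t_{n+1}-t_n)
\qquad(t_n\leq\theta\leq t_{n+1}).
\end{equation}

We now choose the $t_n$ and $x_n$ inductively so that
\begin{equation}\label{avoid}
F_n([0,t_n])\cap K=\emptyset.
\end{equation}
For $n=0$ this holds because $F_0(0)=0\in X$. Assume that (\ref{avoid}) holds
for some $n$ with $t_n<2\pi$, and define
$$
t_{n+1}:=\min\Bigl\{2\pi,\;t_n+\frac{d(w_n)}{4M}\Bigr\}>t_n.
$$
The set $F_n([0,t_n])$ is norm compact, hence weak-star compact, and it
misses the weak-star closed set $K$. So there is a balanced weak-star zero
neighbourhood $V$ in $X^{**}$ with
$$
\bigl(F_n([0,t_n])+V\bigr)\cap K=\emptyset.
$$
By Goldstine's theorem, we can pick $x_{n+1}\in rB_X$ such that
$2\|\gamma\|_\infty(x_{n+1}-z)\in V$. For $0\leq\theta\leq t_n$, formula
(\ref{step}) gives $F_{n+1}(\theta)\in F_n(\theta)+V$, and so
$F_{n+1}(\theta)\notin K$. For $t_n\leq\theta\leq t_{n+1}$, inequality
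(\ref{near}) gives $\|F_{n+1}(\theta)-w_n\|\leq\frac34d(w_n)<d(w_n)$, and
again $F_{n+1}(\theta)\notin K$. Thus (\ref{avoid}) holds for $n+1$.

We claim that $t_N=2\pi$ for some $N$. Otherwise the construction goes on
indefinitely, and
$$
d(w_n)=4M(t_{n+1}-t_n)\longrightarrow0.
$$
On the other hand, (\ref{near}) with $\theta=t_{n+1}$ yields
$\sum_n\|w_{n+1}-w_n\|\leq6\pi M$. Since $X$ is complete, $(w_n)$ converges in
norm to some $w\in X$. Then $d(w)=0$, which is impossible. This proves the
claim.

As $\gamma(\theta-2\pi)=\gamma(\theta)$, the statement of the lemma is just
(\ref{avoid}) for $n=N$.
\end{proof}

The curve $\gamma$ will be the boundary of a thin analytic disc, chosen so as
to make it as short as possible.

\begin{lemma}\label{thin}
For each $\epsilon>0$ there is a function $\psi$, holomorphic on a
neighbourhood of $\D$, such that $\psi(0)=1$, $\psi(1)=0$, and
$$
L:=\int_0^{2\pi}|\psi'(e^{it})|\,dt<2+\epsilon.
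$$
\end{lemma}

\begin{proof}
For $0<\delta<1$, let $a:=1-\delta$ and, with the principal branch of the
logarithm,
$$
\psi(\zeta):=1-\frac{\log(1-a\zeta)}{\log\delta}\qquad(|\zeta|<1/a).
$$
Then $\psi(0)=1$, $\psi(1)=0$, and
$$
L=\frac2{\log(1/\delta)}\int_0^\pi\frac{a\,dt}{|1-ae^{it}|}.
$$
Since $|1-ae^{it}|^2=\delta^2+4a\sin^2(t/2)$, the integrand is bounded both
by $1/\delta$ and by $1/(2\sin(t/2))$. Therefore the integral is at most
$$
1+\int_\delta^\pi\frac{dt}{2\sin(t/2)}
=1-\log\tan\frac\delta4\leq1+\log\frac4\delta,
$$
and $L<2+\epsilon$ when $\delta$ is small enough.
\end{proof}

\begin{theorem}\label{third}
Let $0<3r<\rho$. If $u:\rho B_X\to[0,\infty)$ satisfies the maximum principle
and is weakly locally bounded on $\rho B_X$, then $u$ is bounded on $rB_X$.
\end{theorem}

\begin{proof}
Consider the weak-star closed set
$$
K:=\bigcap_{m=1}^\infty
\overline{\{x\in\rho B_X:u(x)\geq m\}}^{\,w^*}\subseteq\rho B_{X^{**}}.
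$$
A point of $K\cap X$ would lie in $\rho B_X$, and $u$ would be unbounded on
each of its relative weak neighbourhoods. Hence $K\cap X=\emptyset$.

Suppose that there is a sequence $(y_n)\subset rB_X$ with $u(y_n)\to\infty$,
and let $z\in rB_{X^{**}}$ be a weak-star cluster point of it. Since
$\rho>3r$, Lemma~\ref{thin} provides $\psi$ with $\frac32Lr\leq\rho$. Apply
Lemma~\ref{curve} to $K$, $z$ and $\gamma(\theta):=\psi(e^{i\theta})$. We
obtain $0=t_0<\cdots<t_N=2\pi$ and $x_1,\ldots,x_N\in rB_X$ such that,
writing $c_j(\theta):=\gamma(\theta-t_{j-1})-\gamma(\theta-t_j)$,
\begin{equation}\label{out}
\gamma(\theta)z+\sum_{j=1}^Nc_j(\theta)x_j\notin K
\qquad(0\leq\theta\leq2\pi).
\end{equation}
For each $n$, and $\zeta$ in a neighbourhood of $\D$, define
$$
\Delta_n(\zeta):=\psi(\zeta)y_n+\sum_{j=1}^N
\bigl[\psi(\zeta e^{-it_{j-1}})-\psi(\zeta e^{-it_j})\bigr]x_j.
$$
Then $\Delta_n$ is holomorphic, its range spans a finite dimensional subspace
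of $X$, and
$$
\Delta_n(0)=y_n,\qquad
\Delta_n(e^{i\theta})=\gamma(\theta)y_n+\sum_{j=1}^Nc_j(\theta)x_j.
$$
The closed curve $\gamma$ has length $L$ and passes through the origin, so
$|\gamma(\theta)|\leq L/2$. Moreover,
$$
\sum_{j=1}^N|c_j(\theta)|\leq\int_{\theta-2\pi}^{\theta}|\gamma'(t)|\,dt=L.
$$
It follows that $\|\Delta_n(\zeta)\|\leq\frac32Lr\leq\rho$ for $|\zeta|=1$,
and hence for all $\zeta\in\D$. Since $u$ satisfies the maximum principle,
there is $\theta_n\in[0,2\pi]$ such that the point
$v_n:=\Delta_n(e^{i\theta_n})\in\rho B_X$ satisfies
$$
u(v_n)>u(y_n)-1.
$$
Take a subnet $(y_{n_\alpha})$ converging weak-star to $z$, and such that
$(\theta_{n_\alpha})$ converges to some $\theta\in[0,2\pi]$. Then
$$
v_{n_\alpha}\longrightarrow\gamma(\theta)z+\sum_{j=1}^Nc_j(\theta)x_j
$$
in the weak-star topology. As $u(v_{n_\alpha})\to\infty$, this limit belongs
to $K$, in contradiction with (\ref{out}).
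\end{proof}

Once boundedness is available, we pass to uniform continuity through the
Taylor series, as in \cite{AHV}.

\begin{corollary}\label{local}
Let $\tau$ be a vector topology on $X$ coarser than the weak topology. Let
$f$ be a holomorphic mapping from an open set containing $\rho B_X$ into $Y$,
which is $\tau$-continuous on $\rho B_X$. Then:

{\rm(a)} the Taylor polynomials $P_k$ of $f$ at the origin are uniformly
$\tau$-continuous on bounded sets;

{\rm(b)} $f$ is bounded and uniformly $\tau$-continuous on $rB_X$ whenever
$0<3r<\rho$.
\end{corollary}

\begin{proof}
(a) For $x\in\rho B_X$ we have $f(x)=\sum_{k=0}^\infty P_k(x)$ and
\begin{equation}\label{cauchy}
P_k(x)=\frac1{2\pi}\int_0^{2\pi}f(e^{it}x)e^{-ikt}\,dt.
\end{equation}
The mapping $(t,x)\mapsto f(e^{it}x)$ is continuous on
$[0,2\pi]\times(\rho B_X,\tau)$. By compactness of $[0,2\pi]$, if a net
$(x_\alpha)$ converges to $x$ in $(\rho B_X,\tau)$, then
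$f(e^{it}x_\alpha)\to f(e^{it}x)$ uniformly in $t$. Thus $P_k$ is
$\tau$-continuous on $\rho B_X$ and, by homogeneity, on every bounded set.
Now apply (P).

(b) Choose $s$ with $r<s<\rho/3$. Since $f$ is weakly continuous on
$\rho B_X$, Theorem~\ref{third} shows that $\|f(\cdot)\|$ is bounded on
$sB_X$, say by $C$. By (\ref{cauchy}) and homogeneity,
$\|P_k(x)\|\leq C(r/s)^k$ for $x\in rB_X$. So the Taylor series converges
uniformly on $rB_X$, and the conclusion follows from (a).
\end{proof}

Letting $\rho\to\infty$ in Theorem~\ref{third} and Corollary~\ref{local}, we
obtain the solution of the problem of Aron, Herv\'es and Valdivia.

\begin{corollary}\label{entire}
Let $f\in\Hol(X;Y)$.

{\rm(a)} If $f$ is weakly locally bounded on $\rho B_X$ for every $\rho>0$,
then $f$ is bounded on bounded sets.

{\rm(b)} If $\tau$ is a vector topology on $X$ coarser than the weak
topology, and $f$ is $\tau$-continuous on bounded sets, then $f$ is uniformly
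$\tau$-continuous on bounded sets.

In particular, $\Hol_{wb}(X;Y)=\Hol_{wbu}(X;Y)$ for all complex Banach spaces
$X$ and $Y$.
\end{corollary}

The domain need not be normable. Recall that a mapping is {\it G\^ateaux
holomorphic\/} if it is holomorphic on every complex affine line.

\begin{corollary}\label{lcs}
Let $E$ be a sequentially complete Hausdorff complex locally convex space,
and $\tau$ a vector topology on $E$ coarser than the weak topology. A
G\^ateaux holomorphic mapping $f:E\to Y$ which is $\tau$-continuous on
bounded sets is uniformly $\tau$-continuous on bounded sets.
\end{corollary}

\begin{proof}
Every bounded set lies in a closed, bounded, absolutely convex set $D$. The
linear span $E_D$ of $D$, normed by the gauge of $D$, is a Banach space with
closed unit ball $D$, and the inclusion $E_D\to E$ is continuous. Hence
$\tau$ induces on $E_D$ a vector topology coarser than the weak topology of
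$E_D$. The restriction of $f$ to $E_D$ is $\tau$-continuous on the balls of
$E_D$, and so it is norm continuous. Being also G\^ateaux holomorphic, it is
entire. By Corollary~\ref{entire}, it is uniformly $\tau$-continuous on $D$.
\end{proof}

\section{A counterexample on the ball}\label{example}

We show here that the number $3$ in Theorem~\ref{third} and
Corollary~\ref{local} cannot be replaced by a smaller one, even for scalar
valued entire functions. Our example is a variant of the classical series
$\sum_n\phi_n^n$, built on a weak-star null sequence of functionals, which is
the usual source of entire functions unbounded on a ball.

Let $(e_n)$ be the unit vector basis of $\ell_1$. Consider the norm one
functionals
$$
\phi_n(x):=\sum_{j=n}^\infty x(j)\qquad(x\in\ell_1,\ n\geq1),
$$
and note that $\phi_n(x)\to0$ for each $x$.

\begin{proposition}\label{sharp}
The series
$$
f(x):=\sum_{n=1}^\infty\bigl(27\,\phi_1(x)\,\phi_n(x)^2\bigr)^n
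$$
defines an entire function on $\ell_1$ which is weakly continuous on
$\rho B_{\ell_1}$ for every $\rho<1$, and is unbounded on
$\frac13B_{\ell_1}$. In particular, $f$ is not weakly uniformly continuous on
$\frac13B_{\ell_1}$.
\end{proposition}

\begin{proof}
Given $x\in\ell_1$, choose $0<\eta\leq1$ with
$108(\|x\|+1)\eta^2\leq\frac12$. If $n$ is so large that
$|\phi_n(x)|\leq\eta$, then $|27\phi_1(y)\phi_n(y)^2|\leq\frac12$ whenever
$\|y-x\|\leq\eta$. So the series converges uniformly on a neighbourhood of
$x$, and $f$ is entire.

Since $\phi_n(e_m/3)$ equals $1/3$ for $n\leq m$ and $0$ for $n>m$, we have
$f(e_m/3)=m$. Thus $f$ is unbounded on $\frac13B_{\ell_1}$.

Now fix $0<\rho<1$ and $x\in\rho B_{\ell_1}$. Take $\eta>0$ with
$q:=\rho+2\eta<1$, and $m$ with $|\phi_m(x)|<\eta$. The set
$$
W:=\{y\in\rho B_{\ell_1}:|\phi_m(y)|<\eta\}
$$
is a relative weak neighbourhood of $x$. For $y\in W$ and $n\geq m$,
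\begin{align*}
|\phi_1(y)|&\leq\sum_{j<m}|y(j)|+\eta,\\
2|\phi_n(y)|&\leq|\phi_n(y)|+|\phi_n(y)-\phi_m(y)|+\eta
\leq\sum_{j\geq m}|y(j)|+\eta.
\end{align*}
Adding these, and using the inequality between the arithmetic and geometric
means, we get
$$
27\,|\phi_1(y)|\,|\phi_n(y)|^2
\leq\bigl(|\phi_1(y)|+2|\phi_n(y)|\bigr)^3\leq q^3.
$$
Hence the series converges uniformly on $W$. Its terms are weakly continuous,
so the restriction of $f$ to $\rho B_{\ell_1}$ is weakly continuous at $x$.
\end{proof}

\begin{remark}
Both completeness and complex scalars are needed in Corollary~\ref{entire}.

(a) On the space $c_{00}$ of finitely supported complex sequences, with the
supremum norm, let
$$
f:=\sum_{n=1}^\infty Q_n,\qquad Q_n(x):=\prod_{k=1}^nx(k)^{2^{n-k}}.
$$
Given $x\in c_{00}$ and $R>\max\{1,\|x\|\}$, choose $k$ with $x(k)=0$. If
$\|y\|\leq R$ and $|y(k)|<(2R)^{-2^k}$, then $|Q_n(y)|\leq2^{-2^n}$ for all
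$n\geq k$. Hence $f$ is entire and weakly continuous on bounded sets. However,
$f(e_1+\cdots+e_m)=m$.

(b) On the real space $c_0$, the polynomial
$p(x):=\sum_{k=1}^\infty2^{-k}(x(k)-1)^2$ is weakly continuous on bounded sets
and has no zeros. So $1/p$ is real analytic and weakly continuous on bounded
sets, while its value at $e_1+\cdots+e_m$ is $2^m$.
\end{remark}

\section{Factorization through compact operators}\label{factor}

We now combine the results of the first section with (F). The new
implications in the following theorem are those leading from (a) or (b) to
the remaining conditions. The equivalence of (c), (d) and (e) is due to
Gonz\'alez and Guti\'errez \cite{GG}.

\begin{theorem}\label{main}
Let $X$, $Y$ be complex Banach spaces, and let $f\in\Hol(X;Y)$ have Taylor
series $\sum_kP_k$ at the origin. These conditions are equivalent:

{\rm(a)} $f$ is weakly continuous on bounded sets;

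{\rm(b)} $f$ is weakly locally bounded on $\rho B_X$ for every $\rho>0$, and
each $P_k$ is weakly continuous on bounded sets;

{\rm(c)} $f$ is weakly uniformly continuous on bounded sets;

{\rm(d)} $f=g\circ S$ for some Banach space $Z$, some compact operator
$S:X\to Z$, and some $g\in\Hol_{wbu}(Z;Y)$;

{\rm(e)} $f=g\circ S$ for some Banach space $Z$, some compact operator
$S:X\to Z$, and some $g\in\Hol(Z;Y)$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Weak continuity on a ball implies weak local
boundedness on it, and Corollary~\ref{local}(a) gives the assertion about
$P_k$.

(b) $\Rightarrow$ (c). By Corollary~\ref{entire}(a), $f$ is bounded on
bounded sets. The Cauchy inequalities then show that $\sum_kP_k$ converges to
$f$ uniformly on bounded sets. By (P), each $P_k$ is weakly uniformly
continuous on bounded sets, and therefore so is $f$.

(c) $\Rightarrow$ (d) is (F), and (d) $\Rightarrow$ (e) is obvious.

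(e) $\Rightarrow$ (a). A compact operator is weak-to-norm continuous on
bounded sets, and $g$ is norm continuous.
\end{proof}

We turn to sequential conditions. A mapping $f:X\to Y$ is {\it weakly
sequentially continuous\/} if $\|f(x_n)-f(x)\|\to0$ whenever $x_n\to x$
weakly. In the next proof, the device of transferring the question to
$\ell_1$ goes back to \cite{AHV}. The topology used there is the one
considered in \cite{C3}.

\begin{theorem}\label{sequences}
Let $f\in\Hol(X;Y)$, and let $(x_n)$ be a weak Cauchy sequence in $X$.

{\rm(a)} If $f$ is bounded on weakly compact sets, then $(f(x_n))$ is
bounded.

{\rm(b)} If $f$ is weakly sequentially continuous, then $(f(x_n))$ converges
in norm.
\end{theorem}

\begin{proof}
As $(x_n)$ is bounded, there is an operator $T:\ell_1\to X$ with $Te_n=x_n$.
Let $h:=f\circ T\in\Hol(\ell_1;Y)$, and $\tau:=\sigma(\ell_1,c)$, where
$c\subset\ell_\infty=\ell_1^*$ is the space of convergent sequences. The
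topology $\tau$ is coarser than the weak topology, and it is metrizable on
balls because $c$ is separable. Since $T^*(X^*)\subseteq c$, the operator $T$
is $\tau$-to-weak continuous.

(a) Suppose that $h$ is unbounded on every relative $\tau$-neighbourhood of
some point $a$ of a ball $\rho B_{\ell_1}$. By metrizability, there is a
sequence $(a_n)$ which is $\tau$-convergent to $a$, with
$\|h(a_n)\|\to\infty$. Then $f$ is unbounded on the weakly compact set
$\{Ta_n:n\geq1\}\cup\{Ta\}$, a contradiction. So $h$ is weakly locally bounded
on every $\rho B_{\ell_1}$. By Corollary~\ref{entire}(a), the sequence
$(h(e_n))=(f(x_n))$ is bounded.

(b) The mapping $h$ is sequentially $\tau$-continuous, hence
$\tau$-continuous on balls. By Corollary~\ref{entire}(b), it is uniformly
$\tau$-continuous on $B_{\ell_1}$. Since $(e_n)$ is $\tau$-Cauchy,
$(h(e_n))=(f(x_n))$ is Cauchy in $Y$.
\end{proof}

Two known facts about spaces with no copy of $\ell_1$ will be used in our
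last result. First, every bounded sequence in such a space has a weak Cauchy
subsequence (Rosenthal \cite{Ro}, and Dor \cite{Do} for complex scalars).
Second, every weakly sequentially continuous real valued function on such a
space is weakly continuous on bounded sets \cite{FGL,Gu}.

\begin{corollary}\label{ell1}
For a complex Banach space $X$, these conditions are equivalent:

{\rm(a)} $X$ contains no copy of $\ell_1$;

{\rm(b)} for every $Y$, each $f\in\Hol(X;Y)$ which is bounded on weakly
compact sets is bounded on bounded sets;

{\rm(c)} for every $Y$, each weakly sequentially continuous $f\in\Hol(X;Y)$
has the form $g\circ S$, with $S$ a compact operator and $g$ entire;

{\rm(d)} each weakly sequentially continuous $f\in\Hol(X;\mathbb C)$ is
bounded on bounded sets.
\end{corollary}

\begin{proof}
(a) $\Rightarrow$ (b). If $f$ were unbounded on a bounded set, the first fact
above would give a weak Cauchy sequence $(x_n)$ with $\|f(x_n)\|\to\infty$,
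contrary to Theorem~\ref{sequences}(a).

(a) $\Rightarrow$ (c). Applying the second fact to the functions
$\|f(\cdot)-f(x_0)\|$, for $x_0\in X$, we see that $f$ is weakly continuous on
bounded sets. Now use Theorem~\ref{main}.

(b) $\Rightarrow$ (d). By the Eberlein--\v Smulian theorem, a weakly
sequentially continuous function is bounded on weakly compact sets.

(c) $\Rightarrow$ (d). A continuous $g$ is bounded on relatively compact
sets.

(d) $\Rightarrow$ (a). The argument for this implication is a known one
(compare \cite{ADR,Gu}). Suppose that $X$ contains a copy of $\ell_1$, and
take an operator from this copy onto $\ell_2$. By Grothendieck's theorem it
is absolutely summing, hence $2$-summing, so it extends to a $2$-summing
operator $Q$ from $X$ onto $\ell_2$. Being $2$-summing, $Q$ takes weakly
convergent sequences into norm convergent ones (see
\cite[1.13, 2.8, 2.17 and 4.15]{DJT} for these facts). The function
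$g(y):=\sum_{n=1}^\infty y(n)^n$ is entire on $\ell_2$, and $g(2e_n)=2^n$.
Then $g\circ Q$ is entire and weakly sequentially continuous and, by the open
mapping theorem, it is unbounded on some ball of $X$.
\end{proof}

\end{document}
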